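\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\bs}{\backslash}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbU}{{\mathbb U}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\fa}{{\mathfrak a}}
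\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\PW}{\operatorname{PW}}

\begin{document}

\title[A Paley-Wiener theorem for $p$-adic $G$-varieties]{A Paley-Wiener theorem for arbitrary $p$-adic $G$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$ of any characteristic. Yom Din proved a Paley-Wiener theorem for homogeneous $G$-spaces which are $F$-spherical and have finite multiplicities. We prove it for $H\bs G$ with $H$ an arbitrary algebraic subgroup, assuming neither of these conditions, and also for arbitrary $G$-varieties. Moreover, it is enough to test a functional on families whose cuspidal support moves along a one-parameter group of unramified twists. For arbitrary closed subgroups the statement is false: it holds for all of them if and only if $G$ is compact modulo its center.
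\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{}

Consider the functions on $\bbZ$ whose translates span a finite-dimensional space. They are the linear combinations of the exponentials $\phi_s(n)=s^n$, $s\in\bbC^\times$, and of their derivatives in $s$. A functional $\ell$ on this space is summation against a finitely supported function exactly when $s\mapsto\ell(\phi_s)$ is a Laurent polynomial and $\ell$ commutes with differentiation in $s$. This is the simplest Paley-Wiener theorem.

\subsubsection{}

Let now $G$ be a reductive group over a non-archimedean local field $F$, and $H\subset G$ a closed subgroup. The role of the exponentials passes to the space $\calA(H\bs G)$ of smooth functions that generate a $G$-module of finite length. One asks which functionals on it come from compactly supported distributions.

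For the group itself the answer is due to Bernstein \cite{BeRu} and Heiermann \cite{He}. Delorme, Harinck and Sakellaridis \cite{DeHaSa} gave an answer in terms of scattering operators, for symmetric spaces and some other wavefront spherical varieties. The result closest to ours is \cite[Theorem 3.1]{Yo}. There Yom Din introduces the \emph{Paley-Wiener property}: the space $\calA(H\bs G)$ is dense, and a functional on it which takes algebraic families to algebraic functions is continuous. He establishes it when $H\bs G$ is $F$-spherical and has finite multiplicities. The latter condition holds, for example, in the situations of \cite{De} and \cite[Theorem 5.1.5]{SaVe}.

By \cite{AiAvGo} and \cite{AiGoSa}, the two hypotheses together make the test functions of a given level a finitely generated module over the Bernstein center. Both the proof in \cite{Yo} and the earlier density theorem of \cite{AiGoSa} rest on this finite generation.

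\subsubsection{}

Our main result, Theorem \ref{thm main}, is that \emph{the Paley-Wiener property holds for every algebraic subgroup $H$}. The subgroup need not be spherical, reductive or unimodular, and the multiplicities may be infinite. One may twist by any smooth character of $H$. The same statement holds for the space of test functions on any $G$-variety, which may be singular and may have infinitely many orbits. We also treat all closed $F$-spherical subgroups, algebraic or not, with no multiplicity assumption, so that \cite[Theorem 3.1]{Yo} is a special case.

\subsubsection{}

The criterion is sharpened as well. In \cite{Yo} a functional is tested on all families over all smooth affine varieties. We show that either of two much smaller tests suffices. The first uses only polynomial families over the affine line, with no condition on derivatives. The second uses only families over $\bbC^\times$ whose cuspidal support has the form $(M,\rho\otimes s^\mu)$; these are the direct analogs of the family $\phi_s$ above. We do not describe the $H$-invariant functionals on a given representation, so in the cases covered by \cite{DeHaSa} that work remains more explicit.

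\subsubsection{}

It is natural to ask whether the property holds for every closed subgroup. It does not. It fails for a cyclic subgroup of $GL_2(F)$, and Theorem \ref{thm sharp} provides a counterexample in every $G$ which is not compact modulo its center.

\subsubsection{}

Our substitute for finite generation is the following. The connected stabilizers for an action of a torus on a variety are finite in number. From this we deduce that the Jacquet modules of the space of test functions have a \emph{finite} filtration whose layers are projective modules, usually of infinite rank, on translates of subtori in a complex torus. For a single layer, the Paley-Wiener property follows from a variant of Specker's argument on homomorphisms out of a countable product \cite{Sp}. An Artin-Rees argument, which is insensitive to the rank, then passes from the layers to the whole module.

\subsection{Contents}

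In \S\ref{sec abstract} we recall the Paley-Wiener property, and in \S\ref{sec main} we state the results. In \S\ref{sec framework} we set up a version of the property for modules over a commutative algebra, and in \S\ref{sec proof main} we deduce the main theorem from it. The counterexamples are in \S\ref{sec failure}. Two lemmas of \S\ref{sec framework} are proved in \S\ref{sec proofs}, and the filtrations of Jacquet modules are constructed in \S\ref{sec jacquet}.

\subsection{Notations and conventions}

\subsubsection{}

Representations and algebras are over $\bbC$. An ideal is cofinite if it has finite codimension. ``Countable'' includes finite. We put $R:=\bbC[s,s^{-1}]$. We use repeatedly that an irreducible complex variety is not a countable union of proper closed subvarieties.

\subsubsection{}

The field $F$ has any characteristic, and $\varpi$ is a uniformizer. An $F$-variety is a separated, geometrically reduced scheme of finite type. Groups and varieties over $F$ are written $\bbG,\bbH,\ldots$, and their sets of $F$-points $G,H,\ldots$. The group $\bbG$ is connected and reductive. Groups act on spaces from the right. The letter $K$ denotes an open compact subgroup of $G$, with idempotent $e_K$ and Hecke algebra $\calH(G,K)$. We write $\ind$ for unnormalized compact induction, $V_U$ for coinvariants, and $i_P^G$, $r_P^G$ for normalized parabolic induction and restriction.

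\subsubsection{}\label{sssec lattice}

We fix a minimal parabolic subgroup $P_0=M_0U_0$. For a standard parabolic subgroup $P=MU$, let $\bbT_M$ be the maximal split torus in the center of $\bbM$, and let
$$\Lambda_M:=\{\eta(\varpi)\ :\ \eta \text{ a cocharacter of }\bbT_M\}.$$
Let $M^1\subset M$ be the subgroup generated by all compact subgroups. The lattice $\Lambda_M$ embeds with finite index in the lattice $M/M^1$.

\section{The abstract Paley-Wiener property}\label{sec abstract}

\subsection{Algebraic mappings and functionals}\label{ssec algebraic}

The definitions in this subsection are those of \cite[\S 2]{Yo}.

\subsubsection{}

For a smooth affine complex variety $Z$, let $\PD(Z)$ be the space of functionals on $\calO_Z$ that vanish on some cofinite ideal. For $Z=\bbC^\times$ we write simply $\PD$. This space is spanned by the functionals $f\mapsto f^{(j)}(c)$ on $R$.

\subsubsection{}

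Let $E$ be a vector space with a Hausdorff linear topology, $\bbC$ being discrete. Given a linear map $\Phi:\PD(Z)\to E$, say that a functional $\ell$ on $E$ is algebraic on $\Phi$ if there is $f\in\calO_Z$ with $\ell(\Phi(\delta))=\delta(f)$ for all $\delta$. The map $\Phi$ is an \textbf{algebraic mapping} if every continuous functional is algebraic on it, and every open subspace of its image has finite codimension in the image. A functional is \textbf{algebraic} if it is algebraic on all algebraic mappings, for all smooth affine $Z$.

An inclusion $E\subset E'$ is \textbf{Paley-Wiener} if $E$ is dense in $E'$ and every algebraic functional on $E$ is continuous.

\subsection{The spaces attached to a smooth module}

\subsubsection{}

Let $V$ be a smooth $G$-module and $\widetilde V$ its contragredient. Give $\widetilde V^K=(V^K)^*$ the topology of pointwise convergence, and $\widetilde V$ the colimit linear topology. The continuous functionals on $\widetilde V$ form the space
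$$\widehat V:=\lim_K V^K,$$
the transition maps being the projectors $e_K$. Let $\calA(V)\subset\widetilde V$ be the subspace of vectors which generate a $G$-module of finite length.

\subsubsection{}\label{sssec measures}

Let $V$ be the module of smooth compactly supported measures on $H\bs G$. It is isomorphic to $\ind_H^G\chi$ for a positive character $\chi$. Then $\widetilde V$ is the space ${}^{\rm sm}C^\infty(H\bs G)$ of functions fixed by some open subgroup, $\calA(V)=\calA(H\bs G)$, and $\widehat V$ is the space of distributions whose push-forward to each $H\bs G/K$ has finite support. These are the spaces, and the topologies, of \cite[\S 3]{Yo}.

\section{The Paley-Wiener property of a $p$-adic $G$-variety}\label{sec main}

\subsection{Two kinds of families}

Let $V$ be a smooth $G$-module, and let $\fz$ be the Bernstein center of $G$.

\subsubsection{}

A \textbf{polynomial family} is a collection $(\phi_t)_{t\in\bbC}$ in $\calA(V)^K$, for some $K$, such that $t\mapsto\phi_t(v)$ is a polynomial for each $v\in V$.

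\subsubsection{}\label{sssec standard}

Let $M$ be a standard Levi subgroup, $\rho$ an irreducible cuspidal representation of $M$, and $\mu:M/M^1\to\bbZ$ a homomorphism, possibly zero. For $s\in\bbC^\times$ let $\fm_s\subset\fz$ be the maximal ideal which annihilates $i_P^G(\rho\otimes s^\mu)$.

A \textbf{standard family} is a collection $(\phi_s)_{s\in\bbC^\times}$ in $\widetilde V^K$, for some $K$, such that:
\begin{itemize}
\item $s\mapsto\phi_s(v)$ is a Laurent polynomial for each $v\in V$;
\item for some $(M,\rho,\mu)$ and some $k$, we have $\phi_s(\fm_s^kV)=0$ for all $s$.
\end{itemize}
The $\phi_s$ and all their pointwise derivatives $\partial_s^j\phi_s$ lie in $\calA(V)$; see \S\ref{sssec dictionary}.

\subsection{The main theorem}

\subsubsection{}

Recall that $H\bs G$ is called $F$-spherical if $P_0$ has finitely many orbits on it.

\begin{theorem}\label{thm main}
Let $V$ be one of the following smooth $G$-modules.
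\begin{enumerate}
\item[(A)] $\ind_H^G\chi$, where $\bbH\subset\bbG$ is any algebraic subgroup and $\chi$ is any smooth character of $H=\bbH(F)$.
\item[(B)] $C_c^\infty(\bbX(F))$, where $\bbX$ is any $F$-variety with an action of $\bbG$.
\item[(C)] $\ind_H^G\chi$, where $H\subset G$ is a closed subgroup, $H\bs G$ is $F$-spherical, and $\chi$ is trivial on all compact subgroups of $H$.
\end{enumerate}
Then the restriction map $\widehat V\to\calA(V)^*$ is injective, and the following conditions on a functional $\ell\in\calA(V)^*$ are equivalent.
\begin{enumerate}
\item $\ell$ comes from $\widehat V$.
\item $\ell$ is algebraic.
\item For every polynomial family, $t\mapsto\ell(\phi_t)$ is a polynomial.
\item For every standard family, $f(s):=\ell(\phi_s)$ is a Laurent polynomial, and $\ell(\partial_s^j\phi_s)=f^{(j)}(s)$ for all $j$ and $s$.
\end{enumerate}
In particular, the inclusion $\calA(V)\subset\widetilde V$ is Paley-Wiener.
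\end{theorem}

In view of \S\ref{sssec measures} we obtain:

\begin{corollary}\label{cor main}
The inclusion $\calA(H\bs G)\subset{}^{\rm sm}C^\infty(H\bs G)$ is Paley-Wiener whenever $H$ is algebraic, and whenever $H\bs G$ is $F$-spherical.
\end{corollary}

\subsubsection{}

Some assumption on the closed subgroup is needed.

\begin{theorem}\label{thm sharp}
The inclusion $\calA(H\bs G)\subset{}^{\rm sm}C^\infty(H\bs G)$ is Paley-Wiener for all closed subgroups $H\subset G$ if and only if $G$ is compact modulo its center.
\end{theorem}

\section{A module-theoretic Paley-Wiener framework}\label{sec framework}

\subsection{Families along curves}

Throughout this subsection, $A$ is a finitely generated commutative algebra, equipped with a set of homomorphisms $\gamma:A\to R$ which we call \textbf{curves}. We require every homomorphism $A\to\bbC\subset R$ to be a curve.

\subsubsection{}

For an $A$-module $N$, let $N^\circ\subset N^*$ be the space of functionals which vanish on $IN$ for some cofinite ideal $I\subset A$.

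\subsubsection{}\label{sssec families}

Given a curve $\gamma$, let $\fj_\gamma$ be the kernel of the map $A\otimes R\to R$, $a\otimes r\mapsto\gamma(a)r$. It is generated by the elements $a\otimes1-1\otimes\gamma(a)$. A \textbf{family on $N$ along $\gamma$} is a linear map $\Phi:N\to R$ whose $R$-linear extension to $N\otimes R$ vanishes on $\fj_\gamma^k(N\otimes R)$ for some $k$. Equivalently, for every $c\in\bbC^\times$ the functional $n\mapsto\Phi(n)(c)$ is annihilated by the $k$-th power of the maximal ideal $\{a:\gamma(a)(c)=0\}$.

If $\Phi$ is such a family and $\delta\in\PD$, then $\delta\circ\Phi\in N^\circ$. Indeed, let $\delta$ vanish on $pR$, with $p\ne0$. The ideal $I=\gamma^{-1}(pR)$ is cofinite and lies in $\fj_\gamma+p(A\otimes R)$, so $\Phi(I^kN)\subset pR$.

\subsubsection{}

Let $\PW(N)$ be the space of functionals $\ell$ on $N^\circ$ such that, for every family $\Phi$ along a curve, there is $f\in R$ with
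$$\ell(\delta\circ\Phi)=\delta(f)\quad\text{for all }\delta\in\PD.$$
Evaluation gives a map $N\to\PW(N)$, and we call $N$ a \textbf{Paley-Wiener module} if this map is bijective. The construction is functorial and additive. So the class of Paley-Wiener modules is closed under finite direct sums and direct summands.

\subsubsection{}\label{sssec finite}

Let $A\to D$ be a finite homomorphism such that curves of $D$ restrict to curves of $A$. Then a Paley-Wiener $D$-module $N$ is also a Paley-Wiener $A$-module. Indeed, $N^\circ$ is the same for the two algebras, and every family over $D$ is a family over $A$. Hence $N\subset\PW_A(N)\subset\PW_D(N)=N$.

\subsubsection{}

The next lemma puts no restriction on the number of generators of the modules.

\begin{lemma}\label{lem extension}
Let $0\to N'\to N\to Q\to0$ be an exact sequence of $A$-modules, where $Q$ is a projective $A/\fa$-module for some ideal $\fa$. If $N'$ and $Q$ are Paley-Wiener, then so is $N$.
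\end{lemma}

\begin{proof}
See \S\ref{ssec proof extension}.
\end{proof}

\subsection{Toric modules}

In this subsection $\Lambda$ is a lattice and $A=\bbC[\Lambda]$.

\subsubsection{}

As curves we take the homomorphisms $\lambda\mapsto\psi(\lambda)s^{\mu(\lambda)}$, with $\psi\in\Hom(\Lambda,\bbC^\times)$ and $\mu\in\Hom(\Lambda,\bbZ)$.

\subsubsection{}

For a subgroup $\Lambda_1\subset\Lambda$ and a character $\theta$ of $\Lambda_1$, let $\fa(\Lambda_1,\theta)\subset A$ be the ideal generated by the elements $\lambda-\theta(\lambda)$, $\lambda\in\Lambda_1$. We call it a \textbf{coset ideal}. The quotient is isomorphic to $\bbC[\Lambda/\Lambda_1]$. So a coset ideal is radical, and its zero set is a finite disjoint union of translates of a subtorus.

An $A$-module is \textbf{toric} if it is a direct summand of a module of countable dimension that has a finite filtration, each subquotient of which is a projective module over the quotient of $A$ by a coset ideal. This property is preserved by twisting by a character of $\Lambda$.

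\subsubsection{}\label{sssec overlattice}

Let $\Lambda\subset\Lambda^+$ be lattices, with finite index $d$. A $\bbC[\Lambda^+]$-module $N$ which is toric over $\bbC[\Lambda]$ is toric over $\bbC[\Lambda^+]$. Indeed, extension of scalars is exact and takes coset ideals to coset ideals, so $\bbC[\Lambda^+]\otimes_{\bbC[\Lambda]}N$ is toric. Its natural map onto $N$ has the $\bbC[\Lambda^+]$-linear section $n\mapsto d^{-1}\sum_{g\in\Lambda^+/\Lambda}g\otimes g^{-1}n$.

\subsubsection{}

The case of one layer is the following.

\begin{lemma}\label{lem layer}
Let $Y\subset\Hom(\Lambda,\bbC^\times)$ be a translate of a subtorus, and $W$ a vector space of countable dimension. Then the $A$-module $\calO_Y\otimes W$ is Paley-Wiener.
\end{lemma}

\begin{proof}
See \S\ref{ssec proof layer}.
\end{proof}

\begin{proposition}\label{prop toric}
Toric modules are Paley-Wiener.
\end{proposition}

\begin{proof}
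Each subquotient in the definition of a toric module is a direct summand of a finite sum of modules as in Lemma \ref{lem layer}. Apply Lemma \ref{lem extension} along the filtration, and pass to a direct summand.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{thm main})}\label{sec proof main}

Throughout this section $V$ is as in Theorem \ref{thm main}. It has countable dimension.

\subsection{Passage to modules over the center}

\subsubsection{}\label{sssec bernstein}

We use the following results of Bernstein (see \cite{Be1}, \cite{BeRu}, \cite[Ch. VI]{Re}).

\begin{enumerate}
\item The center $\fz$ is a product, over the blocks, of finitely generated algebras, whose characters correspond to cuspidal supports. Let $\fz_K$ be the product over the finitely many blocks in which $\ind_K^G1$ has a non-zero component. Then $\fz$ acts on $K$-invariants through $\fz_K$, and $\calH(G,K)$ is a finite $\fz_K$-module. A finitely generated smooth module has finite length if and only if a cofinite ideal of $\fz$ annihilates it.

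\item For a cuspidal pair $(M,\rho)$ put
$$D_M:=\bbC[M/M^1],\qquad\Sigma_{\rho}:=\rho\otimes D_M,\qquad\Pi_{\rho}:=i_{P^-}^G\Sigma_{\rho},$$
where $M$ acts diagonally on $\Sigma_\rho$ and $P^-$ is opposite to $P$. Then $\Sigma_\rho$ is a finitely generated projective smooth $M$-module, and $\Pi_\rho$ is a projective generator of its block. The center acts on $\Pi_\rho$ through a finite homomorphism $\fz\to D_M$. Its composition with evaluation at an unramified character $\psi$ is the character of $\fz$ attached to $(M,\rho\otimes\psi)$.

\item The functor $i_{P^-}^G$ is left adjoint to $r_P^G$.
\end{enumerate}

\subsubsection{}\label{sssec dictionary}

As curves of $\fz_K$ we take the compositions of the maps $\fz_K\to D_M$, for $(M,\rho)$ in the blocks of $\fz_K$, with the curves of $D_M$.

The transposed action of $\fz$ on $\widetilde V$ differs from the natural action by an involution of $\fz$. Therefore \S\ref{sssec bernstein}(1) gives
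$$\calA(V)^K=(V^K)^\circ.$$
Standard families in $\widetilde V^K$ are the same as families on $V^K$ along curves. By \S\ref{sssec families}, their derivatives lie in $\calA(V)$. Condition (4) of Theorem \ref{thm main} says that, for every $K$, the restriction of $\ell$ to $\calA(V)^K$ belongs to $\PW(V^K)$.

\subsection{Applying the framework}

\subsubsection{}

The geometry enters only through the following statement.

\begin{claim}\label{clm jacquet}
Let $P=MU$ be a standard parabolic subgroup. For all small enough open compact subgroups $J\subset M$, the $\bbC[\Lambda_M]$-module $(V_U)^J$ is toric.
\end{claim}

\begin{proof}
In cases (A) and (B) this follows from Proposition \ref{prop algebraic}, because $(V_U)^J$ is a direct summand of the $\bbC[\Lambda_M]$-module $V_U$. In case (C) it is Proposition \ref{prop spherical}.
\end{proof}

\begin{corollary}\label{cor level}
For every $K$, the $\fz_K$-module $V^K$ is Paley-Wiener.
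\end{corollary}

\begin{proof}
For a cuspidal pair $(M,\rho)$ consider the $D_M$-module
$$N_\rho:=\Hom_G(\Pi_\rho,V)\cong\Hom_M(\Sigma_\rho,r_P^GV).$$
For small $J$, the module $\Sigma_\rho$ is a direct summand of $(\ind_J^M1)^n$ for some $n$. The two actions of $\Lambda_M$ on $\Sigma_\rho$, through $M$ and through $D_M$, differ by the central character of $\rho$. Hence, as a $\bbC[\Lambda_M]$-module, $N_\rho$ is a direct summand of a twist of $((V_U)^J)^n$ by a character. By Claim \ref{clm jacquet} and \S\ref{sssec overlattice}, it is toric over $D_M$. By Proposition \ref{prop toric}, it is Paley-Wiener over $D_M$.

The finitely generated projective module $\ind_K^G1$ is a direct summand of a finite sum of modules $\Pi_\rho$ from the blocks of $\fz_K$. So $V^K$ is a direct summand of a finite sum of the corresponding $\fz_K$-modules $N_\rho$. These are Paley-Wiener by \S\ref{sssec finite}.
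\end{proof}

\subsection{End of the proof}

\subsubsection{}

By Corollary \ref{cor level}, $\calA(V)^K$ separates the points of $V^K$. Thus $\calA(V)$ is dense in $\widetilde V$, and $\widehat V\to\calA(V)^*$ is injective. If $\ell$ satisfies (4), then its restriction to $\calA(V)^K$ is evaluation at a unique $v_K\in V^K$. Uniqueness gives $e_Kv_{K'}=v_K$ for $K'\subset K$. So (4) implies (1).

\subsubsection{}

Clearly (1) implies (2) and (3). If $\Phi:V^K\to R$ is a family along a curve, then $\delta\mapsto\delta\circ\Phi$ is an algebraic mapping to $\calA(V)$: it takes values in $\widetilde V^K$, where open subspaces have finite codimension and continuous functionals are evaluations. So (2) implies (4).

\subsubsection{}

Finally assume (3). Call a linear map $\Phi:V^K\to R$ admissible if $\delta\circ\Phi\in\calA(V)^K$ for all $\delta\in\PD$, and write $\Phi_c$ for its value at $c$. Families along curves are admissible.

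Put $t=s+s^{-1}$. As $R=\bbC[t]\oplus s\bbC[t]$, an admissible $\Phi$ can be written as $\Phi'+s\Phi''$, with $\Phi',\Phi'':V^K\to\bbC[t]$. Taking one of the two components of an element of $R$ and evaluating it at $t=t_0$ is a functional which vanishes on $(t-t_0)R$, so it lies in $\PD$. Hence $\Phi'$ and $\Phi''$ are polynomial families, and $f_\Phi(c):=\ell(\Phi_c)$ is a Laurent polynomial in $c$.

Now fix $c\in\bbC^\times$ and $j\ge1$, and write the Taylor expansion
$$\Phi=\sum_{i<j}\frac{(s-c)^i}{i!}(\partial^i\Phi)_c+(s-c)^j\Psi.$$
The map $\Psi$ is admissible: if $\delta$ vanishes on $pR$, then $\delta\circ\Psi=\delta'\circ\Phi$ for a functional $\delta'$ vanishing on $p(s-c)^jR$. Evaluating the expansion at each point and applying $\ell$, we get
$$f_\Phi=\sum_{i<j}\frac{(s-c)^i}{i!}\ell\big((\partial^i\Phi)_c\big)+(s-c)^jf_\Psi.$$
Thus $f_\Phi^{(i)}(c)=\ell((\partial^i\Phi)_c)$ for all $i<j$, and (4) holds. This proves Theorem \ref{thm main}. \qed

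\section{Closed subgroups without the Paley-Wiener property}\label{sec failure}

In this section we prove Theorem \ref{thm sharp}.

\subsection{An obstruction}

\begin{lemma}\label{lem obstruction}
Let $V$ be a smooth $G$-module of countable dimension. Suppose that some $z\in\fz$ has infinitely many eigenvalues on some $V^K$. Then $\calA(V)\subset\widetilde V$ is not Paley-Wiener.
\end{lemma}

\begin{proof}
Let $v_1,v_2,\ldots\in V^K$ be eigenvectors with distinct eigenvalues. Each $\phi\in\calA(V)$ is annihilated by a non-zero polynomial in the transpose of $z$, so $\phi(v_i)=0$ for almost all $i$. Thus every sequence $c=(c_i)$ of complex numbers defines a functional $\ell_c(\phi):=\sum_ic_i\phi(v_i)$.

These functionals are algebraic. Indeed, let $\Phi:\PD(Z)\to\calA(V)$ be an algebraic mapping, and define $g_i\in\calO_Z$ by $\Phi(\delta)(v_i)=\delta(g_i)$. At each point of $Z$ almost all $g_i$ vanish. Each irreducible component of $Z$ has a point at which a function $g_i$ vanishes only if it vanishes on the whole component. So almost all $g_i$ are zero, and $\ell_c\circ\Phi$ is given by the regular function $\sum c_ig_i$.

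Suppose that the inclusion is Paley-Wiener. By density, there is $\phi_i\in\calA(V)^K$ with $\phi_i(v_i)\ne0$. After applying a polynomial in $z$, we may assume that $\phi_i(v_j)=0$ for $j\ne i$. Hence the restrictions of the $\ell_c$ to $\calA(V)^K$ form a space of uncountable dimension. But they are continuous, so they are evaluations at elements of $V^K$. This is a contradiction.
\end{proof}

\subsubsection{}

For example, let $G=GL_2(F)$, let $K=GL_2(\calO_F)$, and let $H$ be the discrete cyclic group generated by $\varpi\cdot\operatorname{diag}(1,1+\varpi)$. The central element $\varpi^n$ fixes the double coset
$$H\begin{pmatrix}1&\varpi^{-r}\\0&1\end{pmatrix}K$$
if and only if $(1+\varpi)^n\equiv1$ modulo $\varpi^r$. So $\varpi$ has finite orbits of unbounded size on $H\bs G/K$, and therefore infinitely many eigenvalues on $C_c^\infty(H\bs G)^K$. By Lemma \ref{lem obstruction}, the Paley-Wiener property fails for $H\bs G$.

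\subsection{Proof of Theorem \ref{thm sharp}}

\subsubsection{}

If $G$ is compact modulo its center, then $P_0=G$. Every homogeneous space is then $F$-spherical, and Corollary \ref{cor main} applies.

Otherwise, choose a standard parabolic subgroup $P=MU$ with $\bbM$ of semisimple $F$-rank one, and put $\Lambda=\Lambda_M$. The group $M^1$ acts properly and cocompactly on a locally finite tree whose degrees are at least $3$. By Lubotzky's theorem \cite{Lu}, the $F$-points of the isotropic simple factor of $\bbM$ contain a cocompact lattice. This lattice acts properly and cocompactly on the tree, so it is virtually a non-abelian free group \cite[II.2.6]{Se}. Passing to a subgroup of finite index, we get a cocompact lattice $\Gamma_0\subset M^1$ which is free of finite rank at least $3$. Fix a basis of $\Gamma_0$, and an element $a$ of this basis.

\subsubsection{}

Fix an open compact subgroup $J\subset M$. The group $\Gamma_0$ acts freely on $M/\Lambda J$, with a finite number $r$ of orbits. For a right $\Gamma_0$-set $\Omega$ put
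$$N_\Omega:=C_c^\infty\big(\Omega\times^{\Gamma_0}(M/\Lambda)\big)^J\cong\bbC[\Omega]\otimes_{\bbC[\Gamma_0]}\bbC[M/\Lambda J]\cong\bbC[\Omega]^r.$$
An element of $\calH(M,J)$ acts on $N_\Omega$ by an $r\times r$ matrix over $\bbC[\Gamma_0]$ which does not depend on $\Omega$. Let $A$ be the analog of $\fz_K$ for $(M,J)$. Choose finitely many generators of $A$, and a number $d$ such that their matrices involve only words of length at most $d$.

\subsubsection{}

For $n\ge6$ let $\Omega_n$ be the alternating group on $n$ letters. It has two generators, so we can let $\Gamma_0$ act on it by right translations through a surjection which kills $a$. The $M$-space $\Omega_n\times^{\Gamma_0}(M/\Lambda)$ is compact, homogeneous, and has an invariant measure. Its smooth functions form an admissible unitary module, so $N_{\Omega_n}$ is a finite sum of eigenspaces of $A$.

Infinitely many characters of $A$ occur in this way as $n$ varies. Otherwise, $\calH(M,J)$ would act on all the $N_{\Omega_n}$ through one finite-dimensional quotient, spanned by finitely many double cosets. The submodule generated by the characteristic function of a $J$-orbit would then be supported on a bounded number of $J$-orbits. By homogeneity, however, its support consists of all $r|\Omega_n|$ orbits.

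We can therefore choose distinct characters $\theta_i$ of $A$, and numbers $n_i\to\infty$, such that $\theta_i$ occurs in $N_{\Omega_{n_i}}$ but not in $N_{\rm pt}$. The alternating group acts on $N_{\Omega_{n_i}}$ by left translations, commuting with $A$, and its invariants are $N_{\rm pt}$. So the $\theta_i$-eigenspace has no invariant vectors, and its dimension is at least $n_i-1$.

\subsubsection{}

We now link the sets $\Omega_{n_i}$ into a chain. Choose distinct points $p_i,q_i\in\Omega_{n_i}$ and put $\Omega:=\bigsqcup_i\Omega_{n_i}$. Let $a$ act on $\Omega$ by exchanging $q_i$ and $p_{i+1}$ for all $i$, fixing all other points. Let the rest of the basis act as before. This action is transitive, so $\Omega\cong\Gamma\bs\Gamma_0$ for a subgroup $\Gamma$.

Consider the points of $\Omega_{n_i}$ at word distance greater than $d$ from $p_i$ and $q_i$. A word of length at most $d$ moves such a point in the same way in $\Omega$ as in $\Omega_{n_i}$. The number of remaining points is bounded independently of $i$. So for large $i$ some non-zero $\theta_i$-eigenvector in $\bbC[\Omega_{n_i}]^r$ vanishes at all the remaining points. Its extension by zero is a $\theta_i$-eigenvector in $N_\Omega=C_c^\infty(\Gamma\Lambda\bs M)^J$.

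This vector generates a unitary $M$-module of finite length. Hence $C_c^\infty(\Gamma\Lambda\bs M)$ contains infinitely many irreducible submodules $\sigma_i$, with $\sigma_i^J\ne0$ and with distinct cuspidal supports.

\subsubsection{}

Let $H:=\Gamma\Lambda U$, a closed subgroup of $G$. The module of smooth compactly supported measures on $H\bs G$ is
$$V\cong i_P^G\big(C_c^\infty(\Gamma\Lambda\bs M)\otimes\delta_P^{1/2}\big).$$
It contains the modules $i_P^G(\sigma_i\otimes\delta_P^{1/2})$. All of them have non-zero $K$-invariants if $K\cap P\subset JU$. The center acts on each by a character. Infinitely many characters arise, since the map from cuspidal supports of $M$ to those of $G$ has finite fibers. So one of the finitely many generators of $\fz_K$ has infinitely many eigenvalues on $V^K$, and Lemma \ref{lem obstruction} finishes the proof. \qed

\section{Proofs}\label{sec proofs}

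\subsection{Proof of Lemma \ref{lem extension}}\label{ssec proof extension}

\subsubsection{}\label{sssec extend}

We first show that families extend after clearing a denominator: \emph{for every family $\Phi$ on $N'$ along $\gamma$, there are $0\ne p\in R$ and a family $\Psi$ on $N$ along $\gamma$ with $\Psi|_{N'}=p\Phi$.}

Put $A_R:=A\otimes R$ and $\fj:=\fj_\gamma$. Extend $\Phi$ by $R$-linearity, and let it vanish on $\fj^k(N'\otimes R)$. The ring $A_R/\fj^k$ is finite over $R$, so
$$E:=\Hom_R(A_R/\fj^k,R)$$
is a finitely generated $A_R$-module. We have $\Phi=\epsilon\circ\varphi$, where $\varphi:N'\to E$ is the $A$-linear map $\varphi(n)(b)=\Phi(bn)$, and $\epsilon:E\to R$ is evaluation at $1$.

Let $E_\infty$ be an injective hull of the $A_R$-module $E$. It is injective over $A$ as well, because $A_R$ is flat over $A$. Since $A/\fa$ has a resolution by finite free $A$-modules, the $A_R$-module $\Ext^1_A(A/\fa,E)$ is finitely generated, and $\Ext^1_A(A/\fa,-)$ commutes with filtered colimits. Hence there is a finitely generated $A_R$-module $E'$, with $E\subset E'\subset E_\infty$, for which the map
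$$\Ext_A^1(A/\fa,E)\to\Ext_A^1(A/\fa,E')$$
is zero. The corresponding map is then zero for any direct sum of copies of $A/\fa$, and so for its direct summand $Q$. It follows that $\varphi$ extends to an $A$-linear map $\varphi':N\to E'$.

By the Artin-Rees lemma, $\fj^{m}E'\cap E\subset\fj^kE=0$ for large $m$. As $E\subset E'$ is essential, $\fj^mE'=0$. In particular $E'$ is finitely generated over $R$. Extending $\epsilon$ over the fraction field of $R$ and clearing denominators, we find $p\ne0$ and an $R$-linear map $\epsilon':E'\to R$ which extends $p\epsilon$. Then $\Psi:=\epsilon'\circ\varphi'$ is as required.

\subsubsection{}

The space $(N')^\circ$ is spanned by functionals annihilated by a power of a maximal ideal. Such a functional is a family along a constant curve. Applying \S\ref{sssec extend} to it, and evaluating at a point where $p$ does not vanish, we extend it to an element of $N^\circ$. So the sequence
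$$0\to Q^\circ\to N^\circ\to(N')^\circ\to0$$
is exact. In particular $N\to\PW(N)$ is injective, because the corresponding maps for $N'$ and $Q$ are.

\subsubsection{}

Let $\ell\in\PW(N)$. Its restriction to $Q^\circ$ lies in $\PW(Q)=Q$. After subtracting an element of $N$, we may assume that this restriction is zero. Then $\ell$ comes from a functional $\ell'$ on $(N')^\circ$, and it suffices to show that $\ell'\in\PW(N')$.

Let $\Phi$ be a family on $N'$, and take $p$ and $\Psi$ as in \S\ref{sssec extend}. For $\delta\in\PD$ write $\delta^p(r):=\delta(pr)$. There is $f\in R$ with
$$\ell'(\delta^p\circ\Phi)=\ell(\delta\circ\Psi)=\delta(f)\quad\text{for all }\delta\in\PD.$$
Thus $\delta(f)=0$ whenever $\delta$ vanishes on $pR$. So $f=pg$ with $g\in R$, and $\ell'(\delta^p\circ\Phi)=\delta^p(g)$. Every element of $\PD$ has the form $\delta^p$, since a functional on $R/qR\cong pR/pqR$ extends to $R/pqR$. Hence $\ell'\in\PW(N')$. \qed

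\subsection{Proof of Lemma \ref{lem layer}}\label{ssec proof layer}

\subsubsection{}

Put $N=\calO_Y\otimes W$. Then $N^\circ=\PD(Y)\otimes W^*$, which separates the points of $N$. Let $\ell\in\PW(N)$. Choose a basis $e_0,e_1,\ldots$ of $W$, with coordinate functionals $e_i^*$, and put
$$f_i(y):=\ell(\operatorname{ev}_y\otimes e_i^*),\qquad y\in Y.$$

\subsubsection{}

This step adapts the argument of \cite{Sp}. Fix $y\in Y$ and $w^*\in W^*$, and write $c_i=w^*(e_i)$. The formula
$$\Phi(g\otimes e_i):=g(y)\,c_i\,(s-1)^i$$
defines a family along the constant curve $y$. Its $i$-th Taylor coefficient at $s=1$ is $c_i\operatorname{ev}_y\otimes e_i^*$. So the Laurent polynomial which $\ell$ attaches to $\Phi$ has Taylor series $\sum_ic_if_i(y)(s-1)^i$. This series has a positive radius of convergence for every choice of the $c_i$. Hence $f_i(y)=0$ for almost all $i$. The series is thus a polynomial, and evaluation at $s=2$ gives
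\begin{equation}\label{eq point}
\ell(\operatorname{ev}_y\otimes w^*)=\sum_if_i(y)\,w^*(e_i).
\end{equation}

\subsubsection{}

For a curve $\gamma$ lying in $Y$ and for $w^*\in W^*$, we have the family
\begin{equation}\label{eq line}
g\otimes w\mapsto w^*(w)\,\gamma(g).
\end{equation}
Identify $Y$ with $(\bbC^\times)^n$. These families show that each $f_i$ is a Laurent polynomial in each variable separately.

Such a function $f$ is regular (compare \cite{Pa}). To see this by induction on $n$, write it as $f(x,u)$ with $x\in(\bbC^\times)^{n-1}$. For some $m$, the set of those $x$ for which $f(x,\cdot)$ involves only $u^{-m},\ldots,u^m$ is Zariski dense. Interpolation at $2m+1$ values of $u$ gives a regular function which agrees with $f$ for these $x$. For fixed $u$ both functions are regular in $x$, so they agree everywhere.

\subsubsection{}

There is a point of $Y$ at which none of the non-zero $f_i$ vanishes. So almost all $f_i$ are zero. Subtract from $\ell$ the element $\sum f_i\otimes e_i\in N$. By \eqref{eq point}, $\ell$ now vanishes on all $\operatorname{ev}_y\otimes w^*$.

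The Laurent polynomial attached to each family \eqref{eq line} is then zero, and so are its derivatives. Consequently $\ell$ vanishes on $(\operatorname{ev}_y\circ\,\xi^j)\otimes w^*$ for all $j$, where $\xi$ is the invariant vector field of any cocharacter of $(\bbC^\times)^n$. The powers $\xi^j$ span all invariant differential operators, so the functionals $\operatorname{ev}_y\circ\,\xi^j$ span $\PD(Y)$. Thus $\ell=0$. \qed

\section{Propositions on filtrations of Jacquet modules}\label{sec jacquet}

Throughout this section we fix a standard parabolic subgroup $P=MU$, and write $\bbT=\bbT_M$ and $\Lambda=\Lambda_M$. In each case of Theorem \ref{thm main}, $V$ is the space of compactly supported sections of an equivariant local system $\calL$ of rank one on a $G$-space $X$, namely on $H\bs G$ or on $\bbX(F)$. For a locally closed subset $Y\subset X$, let $\calS(Y)$ be the space of compactly supported sections of $\calL|_Y$. If $Y'\subset Y$ is open and both are $U$-stable, we have an exact sequence
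\begin{equation}\label{eq open closed}
0\to\calS(Y')_U\to\calS(Y)_U\to\calS(Y\smallsetminus Y')_U\to0.
\end{equation}
We write $\chi_x$ for the character by which the stabilizer of $x\in X$ acts on the fiber $\calL_x$.

\subsection{Formulation of the propositions}

\begin{proposition}\label{prop algebraic}
In cases {\rm(A)} and {\rm(B)}, the $\bbC[\Lambda]$-module $V_U$ is toric.
\end{proposition}

Let $\calI\subset M$ be an Iwahori subgroup which has an Iwahori factorization with respect to $P_0\cap M$ and $M_0$.

\begin{proposition}\label{prop spherical}
In case {\rm(C)}, the $\bbC[\Lambda]$-module $(V_U)^J$ is toric for every open subgroup $J\subset\calI$.
\end{proposition}

\subsection{Constructible sets}

In positive characteristic, orbit maps can be inseparable. For this reason we will stratify $X$ in the topology given by $F$, rather than in the Zariski topology.

\subsubsection{}\label{sssec BZ}

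A subset of a topological space is constructible if it is a finite union of locally closed subsets. We use the following theorem of Bernstein and Zelevinsky, valid in every characteristic \cite[6.15, Theorem A, and Appendix]{BeZe}: \emph{if a linear algebraic $F$-group $\bbB$ acts on an $F$-variety $\bbX$, then the orbit relation $\{(x,xb):x\in\bbX(F),\ b\in B\}$ is constructible in $\bbX(F)\times\bbX(F)$.}

\subsubsection{}\label{sssec atoms}

Given finitely many closed subsets of a space, order the atoms of the Boolean algebra they generate by the number of these subsets containing the atom. This gives a finite filtration of the space by closed subsets $Z_0\supset Z_1\supset\cdots\supset Z_r=\emptyset$, whose successive differences are the atoms.

\subsubsection{}\label{sssec residue}

For a subset $C$ of a space put $C^{(0)}=C$, and let $C^{(n+1)}$ be the set of points of $C^{(n)}$ having no open neighborhood in which $C^{(n)}$ is closed. Then $C^{(n+1)}$ is closed in $C^{(n)}$, and $C^{(n)}\smallsetminus C^{(n+1)}$ is locally closed. Every homeomorphism which preserves $C$ preserves the $C^{(n)}$.

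If $C$ is constructible, then $C^{(n)}=\emptyset$ for large $n$ (cf. \cite[\S 6]{BeZe}). Indeed, take a filtration as in \S\ref{sssec atoms} such that $C$ is a union of differences. If $C^{(n)}\subset Z_n$, then $C^{(n)}\smallsetminus Z_{n+1}$ is closed in $C\cap(Z_n\smallsetminus Z_{n+1})$, hence in the complement of $Z_{n+1}$. So $C^{(n+1)}\subset Z_{n+1}$. In particular, $C^{(1)}\ne C$ if $C$ is constructible and non-empty.

\subsection{Proof of Proposition \ref{prop algebraic}}

\subsubsection{}

In case (A), replace $\bbH$ by the Zariski closure of $H$, which is smooth, and put $\bbX=\bbH\bs\bbG$. The $G$-orbit of the base point in $\bbX(F)$ is constructible and homogeneous. It is therefore locally closed by \S\ref{sssec residue}, and so homeomorphic to $H\bs G$. Thus in both cases $X$ is a locally closed $G$-stable subset of $\bbX(F)$.

Put $\bbB:=\bbT\bbU$. Let $\nu:B\to\Lambda$ be the projection which is trivial on $U$ and on the maximal compact subgroup of $T$. For a subtorus $\bbS\subset\bbT$ put $\Lambda_S:=\nu(S)=\Lambda\cap S$. This is a direct summand of $\Lambda$, and it determines $\bbS$. Let $\calR_U,\calR_B\subset X\times X$ be the orbit relations of $U$ and $B$. They are constructible by \S\ref{sssec BZ}.

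\subsubsection{}

We begin with the stabilizers.

\begin{lemma}\label{lem stabilizers}
For every $x\in X$ there is a subtorus $\bbS_x\subset\bbT$ which fixes some point of $xU$ and satisfies $\nu(B_x)=\Lambda_{S_x}$. Only finitely many subtori occur as $\bbS_x$.
\end{lemma}

\begin{proof}
Let $\bbB'$ be the identity component of the Zariski closure of the stabilizer $B_x$. It is a smooth connected solvable $F$-group which fixes $x$. Let $\bbS_x$ be its image in $\bbT$. The group $\bbB'$ has a maximal torus $\bbT'$ defined over $F$ \cite[18.2]{Bo1}, and $\bbT'$ maps isomorphically onto $\bbS_x$. Both $\bbT'$ and $\bbS_x$ are maximal $F$-tori of the solvable group $\bbS_x\bbU$, so they are conjugate by an element of $U$ \cite[19.2]{Bo1}. Hence $\bbS_x$ fixes a point $y\in xU$.

Since $B'$ has finite index in $B_x$, the direct summand $\Lambda_{S_x}=\nu(B')$ has finite index in $\nu(B_x)$. The two are therefore equal. As $\nu(B_y)=\nu(B_x)$, the torus $\bbS_x$ is the largest subtorus of $\bbT$ which fixes $y$. Finally, a torus acting on a variety has only finitely many connected stabilizers. (The stabilizer is constant on a dense open subset of each irreducible component, and one applies Noetherian induction.)
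\end{proof}

It follows that $\bbS_x$ depends only on the $B$-orbit of $x$, and that for $\lambda\in\Lambda$
\begin{equation}\label{eq stabilizer}
\lambda\in\Lambda_{S_x}\iff(x,x\lambda)\in\calR_U.
\end{equation}

\subsubsection{}

Next we stratify.

\begin{lemma}\label{lem strata}
There is a finite filtration of $X$ by closed $B$-stable subsets such that, for each successive difference $Y$, the torus $\bbS_x$ is constant on $Y$ and $\calR_U\cap(Y\times Y)$ is locally closed.
\end{lemma}

\begin{proof}
For a subtorus $\bbS$, the set $C_S=\{x:\bbS\subset\bbS_x\}$ is $B$-stable. It is constructible, by \eqref{eq stabilizer} applied to a basis of $\Lambda_S$. By \S\ref{sssec residue} it is a finite union of $B$-stable locally closed sets. So it lies in the Boolean algebra generated by finitely many closed $B$-stable sets.

The sets $\calR_U^{(n)}$ are closed in $\calR_U$. They are stable under $U\times U$ and under the diagonal action of $B$. Hence $X_n:=\{x:(x,x)\in\calR_U^{(n)}\}$ is closed and $B$-stable, and $\calR_U^{(n)}=\calR_U\cap(X_n\times X_n)$. Thus $X_n$ is empty for large $n$, and the restriction of $\calR_U$ to $X_n\smallsetminus X_{n+1}$ is the locally closed set $\calR_U^{(n)}\smallsetminus\calR_U^{(n+1)}$.

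Now apply \S\ref{sssec atoms} to the $X_n$ together with the closed sets obtained from the $C_S$, where $\bbS$ runs over the finitely many tori of Lemma \ref{lem stabilizers}.
\end{proof}

Fix such a stratum $Y$, with torus $\bbS$. Write $\Lambda=\Lambda_S\times\Lambda'$ and $N:=\calS(Y)_U$. We will prove two statements:
\begin{enumerate}
\item[(i)] $N$ is a finite direct sum of eigenspaces $N_\theta$ of $\Lambda_S$;
\item[(ii)] $N$ is free over $\bbC[\Lambda']$.
\end{enumerate}
Together they show that each $N_\theta$ is projective over $\bbC[\Lambda]/\fa(\Lambda_S,\theta)\cong\bbC[\Lambda']$. By \eqref{eq open closed}, this proves the proposition.

\subsubsection{}

For (i), consider first a single $U$-orbit in $Y$. It is locally closed, and it has the form $yU$ with $y$ fixed by $\bbS$. The groups $U$ and $U_y$ are unimodular. So $\calS(yU)_U$ is zero if $\chi_y$ is non-trivial on $U_y$, and otherwise integration identifies it with the line $\calL_y$. In the latter case $\lambda\in\Lambda_S$ acts by $\chi_y(\lambda)$ times its modulus on $U_y\bs U$. We claim that, for fixed $\lambda$, each of the two factors takes finitely many values as $y$ varies.

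Let $U_1\subset U$ be an open compact subgroup and put $U_2=\lambda U_1\lambda^{-1}$. The modulus of $\lambda$ on $U_y$ is the ratio of the indices of $U_y\cap U_1\cap U_2$ in $U_y\cap U_2$ and in $U_y\cap U_1$. These indices are at most $[U_2:U_1\cap U_2]$ and $[U_1:U_1\cap U_2]$, which settles the second factor.

The first factor is trivial in case (B). In case (A), write $y=Hg$ and $\lambda=\eta(\varpi)$, with $\eta$ a cocharacter of $\bbS$. Then $g\eta g^{-1}$ is a cocharacter of $\bbH$, and $\chi_y(\lambda)=\chi(g\eta(\varpi)g^{-1})$. The maximal split tori of a smooth connected affine group are conjugate under its rational points \cite[Theorem C.2.3]{CoGaPr}. So, after multiplying $g$ by an element of $H$, we may assume that $g\eta g^{-1}$ lies in a fixed split torus of $\bbH$. Only finitely many cocharacters of this torus are $G$-conjugate to $\eta$, since their weights in a faithful representation of $\bbG$ are prescribed. This proves the claim.

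\subsubsection{}

As $\Lambda_S$ is finitely generated, only finitely many of its characters occur in the spaces $\calS(yU)_U$. Let $\fb\subset\bbC[\Lambda_S]$ be the intersection of the corresponding maximal ideals. To prove (i) we must show that $\fb N=0$.

Every point of $Y$ has an open neighborhood $O\subset Y$ such that $\calR_U\cap(O\times O)$ is closed in $O\times O$. Put $Y':=OU$. By $U\times U$-invariance, the orbit relation is closed in $Y'\times Y'$. So $Y'/U$ is Hausdorff, locally compact and totally disconnected. Also, $Y'$ is $\Lambda_S$-stable by \eqref{eq stabilizer}. Bernstein's localization principle \cite[\S 1.4]{Be2}, applied to $Y'\to Y'/U$, says that an element of $\calS(Y')_U$ is zero if its image in $\calS(yU)_U$ is zero for every $y\in Y'$. Hence $\fb$ annihilates $\calS(Y')_U$. The sets $Y'$ cover $Y$, so these spaces span $N$, and (i) follows.

\subsubsection{}\label{sssec wandering}

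For (ii), we show first that \emph{every non-empty closed $B$-stable subset $C\subset Y$ contains a non-empty relatively open $B$-stable subset $C'$ such that $\calS(C')_U$ is free over $\bbC[\Lambda']$.}

Put $\calR:=\calR_B\cap(C\times C)$. By Lemma \ref{lem stabilizers} there is a well-defined map
$$\kappa:\calR\to\Lambda/\Lambda_S,\qquad\kappa(x,xb):=\nu(b)\Lambda_S.$$
The set $\calR$ is a countable union of compact sets, on each of which $\kappa$ is constant. By \S\ref{sssec residue}, it has a non-empty relatively open subset which is locally compact. By Baire's theorem, $\kappa$ is constant near some point $(x,xb)$ of $\calR$. Translating the second coordinate by $b^{-1}$, we find an open neighborhood $O$ of $x$ in $C$ such that $\kappa$ is trivial on $\calR\cap(O\times O)$.

Put $C'':=O\cdot\nu^{-1}(\Lambda_S)$ and $C':=OB$. The sets $C''\lambda$, $\lambda\in\Lambda'$, are open in $C$ and $U$-stable, and they cover $C'$. By the choice of $O$ they are pairwise disjoint. Therefore $\calS(C')_U\cong\bbC[\Lambda']\otimes\calS(C'')_U$.

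\subsubsection{}

Define open $B$-stable subsets $Y_\alpha\subset Y$ by transfinite induction. Start with the empty set, and take unions at limit ordinals. As long as $C=Y\smallsetminus Y_\alpha$ is non-empty, put $Y_{\alpha+1}:=Y_\alpha\cup C'$, with $C'$ as in \S\ref{sssec wandering}. The process exhausts $Y$.

By \eqref{eq open closed}, the modules $\calS(Y_\alpha)_U$ form an increasing chain in $N$ whose successive quotients are free over $\bbC[\Lambda']$. Since supports are compact, the term at a limit ordinal is the union of the earlier ones. Splitting each step, we see that $N$ is isomorphic to the direct sum of these quotients. This proves (ii), and Proposition \ref{prop algebraic}. \qed

\subsection{Proof of Proposition \ref{prop spherical}}

\subsubsection{}

The group $P$ has finitely many orbits on $X$. They can be ordered so that the partial unions are open \cite[1.5]{BeZe}. By \eqref{eq open closed}, it suffices to show, for each orbit $Y$, that
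$$N_J:=(\calS(Y)_U)^J\cong\calS(Y)_{JU}$$
is a direct sum of modules $\bbC[\Lambda]/\fa$, with $\fa$ ranging in a finite set of coset ideals.

\subsubsection{}\label{sssec lines}

The orbits $o$ of $JU$ on $Y$ are open. The group $JU$ is an increasing union of compact subgroups, and so are its stabilizers. These groups are therefore unimodular, and the stabilizers act trivially on the fibers of $\calL$. Hence $E_o:=\calS(o)_{JU}$ is a line, detected by integration, and $N_J=\bigoplus_oE_o$.

The group $\Lambda$ permutes these lines. Let $\Lambda_o$ be the stabilizer of $o$, and $\theta_o$ its character on $E_o$. Then $N_J$ is the direct sum of the modules $\bbC[\Lambda]/\fa(\Lambda_o,\theta_o)$, with $o$ taken modulo $\Lambda$. It remains to show that there are only finitely many pairs $(\Lambda_o,\theta_o)$.

\subsubsection{}

It is enough to do this for $J=\calI$. Indeed, the $\calI U$-orbit $o'$ containing $o$ is a union of at most $[\calI:J]$ orbits of $JU$. So $\Lambda_o$ is a subgroup of index at most $[\calI:J]$ in $\Lambda_{o'}$. Extension by zero gives a $\Lambda_o$-equivariant isomorphism $E_o\to E_{o'}$, so $\theta_o$ is the restriction of $\theta_{o'}$. Finally, a lattice has only finitely many subgroups of bounded index.

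\subsubsection{}

For any smooth $M$-module $W$, the map $W^\calI\to W_{U_0\cap M}$ is injective. This is the lemma of Borel and Casselman \cite[Lemma 4.7]{Bo2}, and injectivity does not need admissibility. In fact, a vector $w$ in the kernel is annihilated by averaging over a large compact subgroup of $U_0\cap M$. By the Iwahori factorization, $e_\calI\lambda e_\calI w=0$ for a sufficiently contracting $\lambda\in\Lambda_{M_0}$. But $e_\calI\lambda e_\calI$ is invertible in $\calH(M,\calI)$, by the Iwahori-Matsumoto relations (see \cite{Vi} for general $M$).

Thus $N_\calI$ embeds $\bbC[\Lambda]$-linearly in
$$N_0:=(\calS(Y)_{U_0})^{\calI\cap M_0}.$$
The set $Y$ is a finite union of $P_0$-orbits, and $\Lambda_{M_0}(\calI\cap M_0)U_0$ has finite index in $P_0$. So the description of \S\ref{sssec lines}, applied to these orbits, shows that $N_0$ is finitely generated over $\bbC[\Lambda_{M_0}]$.

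\subsubsection{}

It follows that $N_0$ has a finite filtration by modules $\bbC[\Lambda_{M_0}]/\fp$ with $\fp$ prime. Over the subring $\bbC[\Lambda]$, such a module has the single associated prime $\fp\cap\bbC[\Lambda]$. Hence $N_\calI$ has finitely many associated primes over $\bbC[\Lambda]$.

Each ideal $\fa(\Lambda_o,\theta_o)$ occurring in $N_\calI$ is radical, so it is an intersection of some of these primes. There are therefore finitely many such ideals. The ideal determines the pair, since $\Lambda_o$ consists of the elements of $\Lambda$ which are scalars modulo it. This proves Proposition \ref{prop spherical}. \qed

\end{document}
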